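\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cpt}{\mathbb{K}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
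\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Symmetry breaking and compactly supported Wannier functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic projection with finite propagation on a $d$-dimensional lattice
always has a trivial Bloch bundle. We determine when its range has an
orthonormal basis with supports of uniformly bounded size. If $d\leq 4$ or
$d$ is even, there is such a basis, and it is periodic for an enlarged unit
cell. If $d\geq 5$ is odd, there is a single obstruction, in a cyclic group
of order $2^{(d-3)/2}$, and all of its values occur. As a consequence, we
classify periodic quantum walks modulo coins and shifts in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Wannier functions describe an isolated group of energy bands by an
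orthonormal basis of localized orbitals. Whether they can be chosen to decay
exponentially is decided by the topology of the Bloch bundle, see
\cite{Pan07}. In flat-band models one often finds Wannier functions that
vanish outside a finite set. For these to exist, the band projection $P$ must
be \emph{strictly local}: its matrix elements must vanish beyond some
distance. Strict locality holds, for instance, for the spectral projections of
a finite-range Hamiltonian all of whose bands are flat.

Is strict locality also sufficient? Sathe, Harper and Roy \cite{SHR21} proved
that it is in dimension $d=1$. For $d\geq2$ they obtained compactly supported
orthonormal bases under additional hypotheses, and in general only bases that
are compactly supported along one axis. Band topology provides no obstruction,
because the Bloch bundle of a strictly local projection is trivial; see
\cite{CMST14,Rea17,SR25} for results of this kind. Compactly supported bases
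always exist if orthogonality is not required \cite{Swa78}. To our knowledge,
the question for orthonormal bases has remained open for every $d\geq 2$.

In this paper we answer it in all dimensions. To each periodic strictly local
projection $P$ on $\Z^d$ we attach an invariant
\begin{equation}\label{eq:Omega}
\omega(P)\in\Omega_d\coloneqq
\begin{cases}
\Z/2^{(d-3)/2}, & d\geq 5\text{ odd},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
If $\omega(P)=0$, then $P$ has compactly supported orthonormal Wannier
functions for some finite-index sublattice. If $\omega(P)\neq0$, then it has
no orthonormal basis with supports of bounded diameter, periodic or not. Every
value of $\omega$ occurs (Theorem~\ref{thm:Wannier}). In particular, the
answer is positive in the physical dimensions $2$ and $3$, and it is negative
for the first time in dimension $5$.

The organizing idea comes from Li and Thiang \cite{LT26}. They follow an
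equivariant index through all finite-index subgroups of the symmetry group.
``Weak'' classes are multiplied by powers of the scale, so the torsion ones
disappear in the colimit. ``Strong'' classes are unchanged, and can be
compared with an index that needs no symmetry. We apply this principle to the
group $\cF_d$ of $\Z^d$-invariant strictly local projections, taken up to
strictly local isometry and the addition of trivial bands. We will compute
(Theorem~\ref{thm:stable})
\begin{equation}\label{eq:Fd}
\cF_d\simeq\bigoplus_{k\geq2}\big(\Z/2^{k-1}\big)^{\binom{d}{2k+1}}.
\end{equation}
Symmetry breaking removes every summand with $2k+1<d$, and it also makes the
added trivial bands unnecessary. What remains is \eqref{eq:Omega}.

The same invariant settles a question about dynamics. A \emph{quantum walk} is
a unitary with finite propagation. In one dimension, every walk is a product
of shifts and block-diagonal unitaries, called coins
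\cite{Kit06,GNVW12,CGW22}. The extension of this theory to higher dimensions
was raised in \cite{GNVW12}. We will show that periodic walks on $\Z^d$,
modulo periodic coins and shifts, form the group $\Omega_{d-1}$
(Theorem~\ref{thm:walks}). Table~\ref{tab:groups} lists the first few groups.
There has been much recent progress on the many-body analogue, quantum
cellular automata \cite{Lud26,KLH26,Yan26}. That work allows interacting
gates, and so concerns a different equivalence relation.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
\hline
$d$ & projections, fixed lattice & projections, colimit & walks, colimit\\
\hline
$\leq4$ & $0$ & $0$ & $0$\\
$5$ & $\Z/2$ & $\Z/2$ & $0$\\
$6$ & $(\Z/2)^{6}$ & $0$ & $\Z/2$\\
$7$ & $(\Z/2)^{21}\oplus\Z/4$ & $\Z/4$ & $0$\\
$8$ & $(\Z/2)^{56}\oplus(\Z/4)^{8}$ & $0$ & $\Z/4$\\
\hline
\end{tabular}
\medskip
\caption{The groups $\cF_d$, $\Omega_d$ and $\Omega_{d-1}$.}
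\label{tab:groups}
\end{table}

In method, the closest earlier work is Haah's classification of Clifford
cellular automata \cite{Haa25}, which combines coarse-graining with the
L-theory of Laurent rings over finite fields. Our difficulty is positivity.
L-theory classifies hermitian forms after adding \emph{indefinite} forms,
whereas a Wannier problem only allows positive ones to be added. Definite
forms are known to violate Witt cancellation over polynomial rings
\cite{Par78}. The main new step, Proposition~\ref{prop:frames}, shows that
over Laurent rings the stable difference between the two classifications is
controlled by a topological winding class.

\section{Strictly local projections and hermitian forms}\label{sec:forms}
This section restates the Wannier problem in terms of hermitian forms over a
Laurent ring, and determines the possible signatures of such forms.

\begin{notation}
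Let $A=A_d=\C[z_1^{\pm1},\dots,z_d^{\pm1}]$, with the antilinear involution
$z_j^*=z_j^{-1}$. We view $A$ as a dense subalgebra of $C(\T^d)$, with
$z_j=e^{i\theta_j}$. For a matrix function $f$, the inequality $f>0$ means
that $f$ is positive definite at every point of $\T^d$. Identity matrices are
denoted by $1$.

The ring $\K^*(\T^d)$ is the exterior algebra on the classes $e_j=[z_j]$. Its
monomial basis is written $e_I$, $I\subseteq\{1,\dots,d\}$. The \emph{top
coefficient} of a class is the coefficient of $e_1\cdots e_d$.
\end{notation}

\subsection{Compact bases}
An operator on $\cH_N=\ell^2(\Z^d)\otimes\C^N$ has \emph{finite propagation}
if its matrix elements between sites $x,y$ vanish once $|x-y|$ is large. It is
\emph{periodic} if it commutes with a finite-index subgroup of the
translations, or equivalently with $m\Z^d$ for some $m\geq1$. In that case we
may \emph{regroup}: we treat the cubes $mx+[0,m)^d$ as sites with $m^dN$
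orbitals each, and obtain a $\Z^d$-invariant operator. The finitely supported
vectors in $\cH_N$ form the module $A^N$. The $\Z^d$-invariant operators with
finite propagation are the matrices over $A$.

\begin{definition}
A \emph{strictly local projection} is a periodic orthogonal projection $P$ on
some $\cH_N$ with finite propagation. A \emph{compact basis} for $P$ is an
orthonormal basis of its range whose supports have uniformly bounded diameter.
A \emph{compact Wannier basis} is a compact basis which is invariant under a
finite-index subgroup of $\Z^d$.
\end{definition}

\subsection{Positive forms}
We will use two published results throughout.

\begin{lemma}\label{lem:cited}
\leavevmode
\begin{enumerate}
\item \textup{(Swan \cite{Swa78})} Every finitely generated projective
$A$-module is free.
\item \textup{(Dritschel \cite{Dri04})} If $f$ is a square matrix over $A$
with $f>0$, then $f=a^*a$ for some rectangular matrix $a$ over $A$.
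\end{enumerate}
\end{lemma}

By a \emph{form} we mean a finitely generated projective $A$-module $V$ with a
nonsingular hermitian pairing. In a basis, the pairing is $(x,y)\mapsto x^*hy$
with $h=h^*\in\GL_r(A)$. Over $\T^d$, a form splits into orthogonal continuous
subbundles $V_+$ and $V_-$ on which it is positive and negative definite,
respectively. These are unique up to isomorphism. Since $V$ is free,
\begin{equation}\label{eq:free}
[V_+]+[V_-]=\rank V\quad\text{in }\K^0(\T^d).
\end{equation}
We call $V$ \emph{positive} if $V_-=0$. We write $A^{p,q}$ for the form with
matrix $J=1_p\oplus(-1_q)$, and call $A^p=A^{p,0}$ \emph{standard}. Since $2$
is invertible, $V\oplus(-V)\simeq A^{r,r}$ for every form $V$ of rank $r$.

A $\Z^d$-invariant strictly local projection $P$ gives a positive form $PA^N$.
This form is isometric to a standard one exactly when $P$ has a
$\Z^d$-invariant compact basis. Two positive forms are \emph{stably isometric}
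if they become isometric after a standard form is added to each. Let $\cF_d$
be the set of stable isometry classes.

\begin{lemma}\label{lem:embed}
Every positive form is isometric to $PA^N$ for some $\Z^d$-invariant strictly
local projection $P$. Orthogonal sum makes $\cF_d$ an abelian group.
\end{lemma}
\begin{proof}
Write the matrix of the form as $h=a^*a$, using Lemma~\ref{lem:cited}(2). Then
$P=ah^{-1}a^*$ is a projection over $A$, and $a$ is an isometry onto $PA^N$.
An inverse class is given by $(1-P)A^N$.
\end{proof}

\subsection{Signatures}
The \emph{Witt ring} $\W(A)$ consists of forms modulo the forms $A^{q,q}$,
with the operations $\oplus$ and $\otimes$. The \emph{signature}
\[
\sgn\colon\W(A)\to\K^0(\T^d),\qquad V\mapsto[V_+]-[V_-],
\]
is a ring homomorphism, studied by Gelfand and Mishchenko \cite{GM69}.

\begin{example}\label{ex:Chern}
Let $\beta=\frac12(1+z_1+z_2-z_1z_2)$, so that
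$|\beta|^2=1+\sin\theta_1\sin\theta_2$. The matrix
\[
h=\begin{pmatrix}\sin\theta_1&\beta^*\\ \beta&\sin\theta_2\end{pmatrix}
\]
has determinant $-1$, hence defines a form. Its negative eigenline is the
second coordinate axis only at $(z_1,z_2)=(i,-i)$. The Hessian of $|\beta|^2$
is positive definite there, so this zero of $\beta$ is nondegenerate. The
eigenline map $\T^2\to\C\mathrm{P}^1$ therefore has degree $\pm1$. By
\eqref{eq:free}, $\sgn h=\pm2e_1e_2$.
\end{example}

\begin{proposition}\label{prop:signature}
The signature is injective. Its image is spanned by the classes $2^{|I|/2}e_I$
with $|I|$ even.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Witt} in the appendix, $\W(A)$ is free abelian of the same
rank as $\K^0(\T^d)$. It is spanned by products of classes in two variables
each, over disjoint pairs of variables. By \eqref{eq:free}, a class in the
variables $z_i,z_j$ has signature in $\Z+2\Z e_ie_j$. So the image is
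contained in the stated subgroup. Tensor products of copies of
Example~\ref{ex:Chern} give the reverse inclusion. The image thus has full
rank, and injectivity follows.
\end{proof}

\begin{remark}
These powers of $2$ are the familiar discrepancy between the signature
operator and the Dirac operator. See \cite{LN18} for its role in the
comparison of K-theory with L-theory.
\end{remark}

\section{Stable classification on a fixed lattice}\label{sec:stable}
The goal of this section is the isomorphism \eqref{eq:Fd}. We first present
$\cF_d$ as a quotient of $\K^1(\T^d)$, and then compute the relations.

\subsection{$J$-unitaries}
Let $J=1\oplus(-1)$. An invertible operator $U$ is \emph{$J$-unitary} if
$U^*JU=J$. Its lower right block $U_-$ satisfies $U_-^*U_-\geq1$ and
$U_-U_-^*\geq1$, so it is invertible. Since $J|U|J=|U|^{-1}$, the path
\begin{equation}\label{eq:polar}
U|U|^{-t},\qquad 0\leq t\leq1,
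\end{equation}
consists of $J$-unitaries. Its endpoint is also unitary, and is therefore
block diagonal.

For a $J$-unitary matrix $U$ over $A$, put $\nu(U)=[U_-]\in\K^1(\T^d)$. The
path \eqref{eq:polar} shows that $\nu(UU')=\nu(U)+\nu(U')$. As $p$ and $q$
vary, these classes form a subgroup
\[
\cN_d\subseteq\K^1(\T^d).
\]
For an idempotent $Q$ and a scalar function $\zeta$, we write
$\zeta^{\pm Q}=1+(\zeta^{\pm1}-1)Q$.

\begin{lemma}\label{lem:pump}
Let $Q$ be the $J$-orthogonal projection onto a form $V\subseteq A^{p,q}$.
Then $\nu(z_j^Q)=[V_-]e_j$. In particular, $[V_-]e_j\in\cN_d$ for every form
$V$.
\end{lemma}
\begin{proof}
Let $L$ be a maximal negative definite subbundle of $\T^d\times\C^{p+q}$. For
a $J$-unitary $U$, the negative bundle $UL$ meets the positive bundle
$L^\perp$ trivially. So the $J$-orthogonal compression of $U$ to $L$ is
invertible. The possible $L$ are the graphs of strict contractions, which form
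a convex set. Hence the class of the compression is $\nu(U)$ for every $L$.
Now take $L=V_-\oplus(V^\perp)_-$. The last claim follows because $V$ embeds
in $V\oplus(-V)\simeq A^{r,r}$.
\end{proof}

\subsection{Negative frames}
\begin{definition}
A \emph{frame} is an isometric embedding $w\colon A^{0,q}\to A^{p,q}$, that
is, a matrix
\[
w=\begin{pmatrix}a\\ b\end{pmatrix}\quad\text{with}\quad
w^*Jw=a^*a-b^*b=-1.
\]
The square block $b$ is invertible over $C(\T^d)$, and we put
$[w]=[b]\in\K^1(\T^d)$. The frame is \emph{split} if $a$ has a left inverse
over $A$.
\end{definition}

The orthogonal complement $w^\perp$ is a positive form of rank $p$. Write
$w\sim w'$ if $w^\perp$ and $w'^\perp$ are stably isometric. Inserting zero
rows into $a$ does not change the $\sim$-class. Neither does taking the direct
sum with the identity frame of $A^{0,1}$, which replaces $b$ by $b\oplus1$.

\begin{lemma}\label{lem:reflection}
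Let $w,w'$ be frames in the same $A^{p,q}$. If $w^*Jw'=-c\cdot1$ for a
constant $c>0$, then $w\sim w'$.
\end{lemma}
\begin{proof}
The matrix $s=w+w'$ satisfies $s^*Js=-2(1+c)$ and $s^*Jw=-(1+c)$. So the
reflection $1+(1+c)^{-1}ss^*J$ is a $J$-unitary over $A$ taking $w$ to $-w'$.
\end{proof}

\begin{proposition}\label{prop:frames}
Every element of $\K^1(\T^d)$ is the class of a frame. If $[w]=[w']$, then
$w\sim w'$.
\end{proposition}
\begin{proof}
Let $\cB$ be the open set of continuous $q\times q$ matrix functions $b$ with
$b^*b>1$. The matrices over $A$ are dense in $\cB$. Each such matrix $b$ is
the lower block of a split frame: for small $\varepsilon>0$, write
$b^*b-1-\varepsilon^2=a_0^*a_0$ by Lemma~\ref{lem:cited}(2), and let $a$
consist of the blocks $a_0$ and $\varepsilon\cdot1$. After scaling, every
class in $\K^1(\T^d)$ is represented in some $\cB$. This proves the first
claim.

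\medskip
\noindent\emph{The local statement.} We show that every $b_0\in\cB$ has a
neighbourhood with the following property: any two split frames whose lower
blocks lie in it are $\sim$-equivalent.

Let $w,w'$ be split frames with blocks $a,b$ and $a',b'$. Insert zero rows so
that $a$ and $a'$ occupy disjoint sets of rows. Put $g=b^*b'$ and
\[
S=\begin{pmatrix}w&w'\end{pmatrix},\qquad
G=S^*JS=-\begin{pmatrix}1&g\\ g^*&1\end{pmatrix},\qquad
\Delta=\begin{pmatrix}1\\1\end{pmatrix},
\]
where the blocks of $G$ and $\Delta$ have size $q\times q$. If $b=b'=b_0$,
then $g=g^*>1$. In that case $G$ is invertible over $C(\T^d)$, and
\[
\Delta^*G^{-1}\Delta=-2(1+g)^{-1}<0.
\]
Invertibility of $G$ and negativity of $\Delta^*G^{-1}\Delta$ are open
conditions on $(b,b')$. We choose the neighbourhood so that both hold. The
continuous matrix $u_0=-SG^{-1}\Delta$ then satisfies
\begin{equation}\label{eq:bridge}
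S^*Ju_0=-\Delta,\qquad u_0^*Ju_0<0.
\end{equation}

Since $a$ and $a'$ are left invertible and occupy disjoint rows, $S^*J$ has a
right inverse $\rho$ over $A$. Approximate $u_0$ by a matrix $u'$ over $A$,
and put
\[
u_1=u'-\rho\,(S^*Ju'+\Delta).
\]
Then $u_1\to u_0$ as $u'\to u_0$. For a good enough approximation, $u_1$ is
therefore a solution of \eqref{eq:bridge} over $A$. Choose $c>0$ with
$-c^2u_1^*Ju_1>1$, and use Lemma~\ref{lem:cited}(2) to write
\[
-c^2u_1^*Ju_1-1=y^*y.
\]
Append $y$ to $cu_1$ as new positive rows, and append zero rows to $w$ and
$w'$ in the same positions. We obtain a frame $u$ with
$w^*Ju=w'^*Ju=-c\cdot1$. Lemma~\ref{lem:reflection} gives $w\sim u\sim w'$.

\medskip
\noindent\emph{The global statement.} Suppose $[w]=[w']$. After adding
identity frames, we may assume that $b$ and $b'$ are homotopic in
$\GL_q(C(\T^d))$. By Lemma~\ref{lem:reflection} with $c=\sqrt2$,
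\[
\begin{pmatrix}a\\0\\ b\end{pmatrix}\sim
\begin{pmatrix}\sqrt2\,a\\1\\ \sqrt2\,b\end{pmatrix}.
\]
So we may also assume that $w$ and $w'$ are split, and then $b,b'\in\cB$.
Multiply the homotopy by a large constant, and join its ends to $b$ and $b'$
by scaling. This gives a path in $\cB$. Cover the path by a finite chain of
open neighbourhoods from the local statement, and choose a split frame over
each consecutive intersection. It follows that $w\sim w'$.
\end{proof}

\begin{proposition}\label{prop:quotient}
The assignment $[w]\mapsto w^\perp$ induces an isomorphism
$\K^1(\T^d)/\cN_d\xrightarrow{\sim}\cF_d$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:frames}, the assignment is a well-defined map
$\K^1(\T^d)\to\cF_d$. It respects direct sums, so it is a homomorphism.

The form $w^\perp$ is standard exactly when $w$ is the last block column of a
$J$-unitary $U$ over $A$, and then $[w]=\nu(U)$. If $w^\perp$ is stably
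standard, it becomes standard once enough zero rows are inserted. Hence the
kernel is $\cN_d$.

Finally, let $V$ be positive of rank $r$. Then $\sgn V=r$ by \eqref{eq:free},
so $V$ and $A^r$ have the same Witt class by
Proposition~\ref{prop:signature}. Thus $V\oplus A^{q,q}\simeq A^{r+q,q}$ for
some $q$. The restriction of this isometry to $A^{0,q}$ is a frame with
complement $V\oplus A^q$, which proves surjectivity.
\end{proof}

\subsection{Cutting along a hyperplane}
To compute $\cN_d$, we insert a flux across a hyperplane. This commutator
construction is standard in lower algebraic K-theory, see \cite{Ped84}.

Let $z$ be the shift on $\ell^2(\Z)$, which generates $C^*(\Z)\simeq C(\T)$.
Let $\chi_t$ be the projection onto the sites $x\geq t$, and let $\Cpt$ denote
the compact operators. For a C*-algebra $B$ and an invertible matrix $u$ with
$u-1$ defined over $B\otimes C^*(\Z)$, put
\begin{equation}\label{eq:kappa}
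\kappa(u)=\zeta^{\chi_0}\,u\,\zeta^{-\chi_0}\,u^{-1},\qquad\zeta\in\T.
\end{equation}
Since $[\chi_0,z]$ has rank one, $\kappa(u)-1$ is a matrix over
$B\otimes C(\T)\otimes\Cpt$. Renaming $\zeta$ as $z$, we obtain a map
$\kappa_*$ from
\[
\K_1(B\otimes C(\T))=\K_1(B)\oplus\K_0(B)\cdot[z]
\]
to itself.

\begin{lemma}\label{lem:kappa}
The map $\kappa_*$ is the projection onto the second summand. If $U$ is
$J$-unitary, then so is $\kappa(U)$, and $[\kappa(U)_-]=\kappa_*[U_-]$.
\end{lemma}
\begin{proof}
The operation $\kappa$ is continuous and respects direct sums. So $\kappa_*$
is a well-defined homomorphism, natural in $B$, and we may assume that $B$ is
unital. If $u$ is a matrix over $B$, then $\kappa(u)=1$. If $Q$ is a
projection over $B$, then $\kappa(z^Q)=\zeta^{Q\otimes(\chi_0-\chi_1)}$. As
$\chi_0-\chi_1$ has rank one, the first claim follows.

Since $\chi_0$ commutes with $J$, the operation $\kappa$ preserves
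$J$-unitarity. The last identity is clear for block-diagonal $U$, and both of
its sides are constant along the path \eqref{eq:polar}.
\end{proof}

\begin{theorem}\label{thm:stable}
The group $\cN_d$ is spanned by $e_1,\dots,e_d$ and the classes $2^{k-1}e_I$
with $|I|=2k+1\geq3$. Consequently,
\begin{equation}\label{eq:stable}
\cF_d\simeq\bigoplus_{|I|=2k+1\geq5}(\Z/2^{k-1})\,e_I.
\end{equation}
In particular, for $d\leq4$ every positive form is stably standard.
\end{theorem}
\begin{proof}
By \eqref{eq:free}, every form satisfies
\begin{equation}\label{eq:half}
2[V_-]=\rank V-\sgn V.
\end{equation}
Lemma~\ref{lem:pump} with $V=A^{0,1}$ gives $e_j\in\cN_d$. Now let
$|I|=2k+1\geq3$ and $j\in I$. By Proposition~\ref{prop:signature}, some form
$V$ has signature $2^ke_{I\setminus\{j\}}$. Then $[V_-]e_j$ equals
$\pm2^{k-1}e_I$ plus a multiple of $e_j$. So all the listed classes lie in
$\cN_d$.

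Conversely, let $U$ be a $J$-unitary over $A$, and let $|I|=2k+1\geq3$. We
must show that $2^{k-1}$ divides the coefficient of $e_I$ in $\nu(U)$. Setting
$z_j=1$ for $j\notin I$, we may assume that $d=2k+1$ and consider the top
coefficient.

Apply \eqref{eq:kappa} in the last variable, with $B=C(\T^{d-1})$. Let $n$
bound the propagation of $U$ and $U^{-1}$, and put
\[
Q=\chi_{-n}-U\chi_0U^{-1}.
\]
We have $\chi_{-n}U\chi_0=U\chi_0$ and $\chi_0U^{-1}\chi_{-n}=\chi_0U^{-1}$.
Hence $Q$ is an idempotent with $\chi_{-n}Q=Q\chi_{-n}=Q$. It satisfies
$Q^*J=JQ$, and it is supported on the sites $-n\leq x_d<n$. So $Q$ is a finite
matrix over $A_{d-1}$, and its image is a form $V$ over $A_{d-1}$. Moreover,
\[
\kappa(U)=\zeta^{-(\chi_{-n}-\chi_0)}\,\zeta^{Q},
\]
so Lemma~\ref{lem:pump} gives $\nu(\kappa(U))=([V_-]-nq)e_d$. By
Lemma~\ref{lem:kappa}, the top coefficient of $\nu(U)$ is that of
$[V_-]\in\K^0(\T^{2k})$. It is divisible by $2^{k-1}$, by \eqref{eq:half} and
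Proposition~\ref{prop:signature}. The isomorphism \eqref{eq:stable} now
follows from Proposition~\ref{prop:quotient}.
\end{proof}

\section{Weak and strong obstructions}\label{sec:weak_strong}
We now let the lattice of symmetries shrink. This has two effects: most of the
group \eqref{eq:stable} disappears, and stably standard forms become standard.
We then show that the surviving obstruction does not depend on symmetry.

\subsection{The symmetry breaking colimit}
Regrouping by $m\Z^d$ turns a positive form $V=PA^N$ of rank $r$ into a
positive form $V^{(m)}$ of rank $m^dr$. Standard forms remain standard, so we
obtain a homomorphism $\phi_m\colon\cF_d\to\cF_d$.

Regrouping also acts on matrices over $C(\T^d)$. Li and Thiang computed the
induced map on K-theory \cite[Section~4.3]{LT26}. It is
\begin{equation}\label{eq:scaling}
e_I\longmapsto m^{d-|I|}e_I.
\end{equation}
(Their generators are labelled by the complement of $I$.)

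\begin{proposition}\label{prop:colimit}
Under \eqref{eq:stable}, the map $\phi_m$ is given by \eqref{eq:scaling}. The
colimit of the groups $\cF_d$ under symmetry breaking is $\Omega_d$, and the
map to the colimit is given by the top coefficient.
\end{proposition}
\begin{proof}
Regrouping takes a frame to a frame, its lower block to the new lower block,
and its complement to the new complement. This proves the first claim. The
summand with $|I|=d$ is fixed by every $\phi_m$. All the other summands are
annihilated as soon as $2^d$ divides $m$.
\end{proof}

In the terminology of \cite{LT26}, the summands with $|I|<d$ form the weak
subgroup of $\cF_d$, and $\Omega_d$ is the strong quotient.

\begin{definition}
Let $P$ be a strictly local projection. Regroup so that $P$ is
$\Z^d$-invariant. The \emph{strong obstruction} $\omega(P)\in\Omega_d$ is the
image of the class of $PA^N$ in the colimit.
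\end{definition}

By Proposition~\ref{prop:colimit}, $\omega(P)$ does not depend on the
regrouping. It is additive over orthogonal sums.

\subsection{Removing the extra bands}
The next argument resembles the removal of ancillas for quantum cellular
automata in \cite{FHH22}. Extra orbitals are needed only near the faces of a
large cell, so the bulk of the cell can supply them.

\begin{lemma}\label{lem:cancel}
If a positive form $V$ is stably standard, then $V^{(m)}$ is standard for some
$m$.
\end{lemma}
\begin{proof}
We may assume $V=PA^N\neq0$. Choose a vector in $V$ of $\ell^2$-norm one. Its
translates by a sufficiently sparse sublattice have disjoint supports. After
regrouping, we may therefore assume that $V=V'\oplus A^1$.

The form $V'$ is also stably standard, say $V'\oplus A^n\simeq A^M$. So $V'$
is the orthogonal complement in $A^M$ of a $\Z^d$-invariant orthonormal family
\[
\psi_{x,\alpha},\qquad x\in\Z^d,\quad 1\leq\alpha\leq n,
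\]
where $\psi_{x,\alpha}$ is supported in $x+[-R,R]^d$ for a fixed integer $R$.

Partition $\Z^d$ into cubes of side $m>2R$. Call $\psi_{x,\alpha}$
\emph{inner} if $x+[-R,R]^d$ lies in a single cube. The orthogonal complement
of the inner vectors is the sum, over all cubes, of translates of one
finite-dimensional Hilbert space. It is thus a standard form for $m\Z^d$. It
is also the orthogonal sum of $V'^{(m)}$ and the span of the remaining
$\psi_{x,\alpha}$. Hence
\[
V'^{(m)}\oplus A^s\ \text{is standard},\qquad s=n\big(m^d-(m-2R)^d\big).
\]
For large $m$ we have $s\leq m^d$, and then $V^{(m)}=V'^{(m)}\oplus A^{m^d}$
is standard.
\end{proof}

\subsection{Bases without symmetry}
In \cite[Section~5.3]{LT26}, strong indices are compared with the K-theory of
a non-equivariant Roe algebra. The counterpart for our obstruction is the
following statement.

\begin{proposition}\label{prop:coarse}
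If a strictly local projection $P$ has a compact basis, then $\omega(P)=0$.
\end{proposition}
\begin{proof}
We may assume that $d\geq5$ is odd and that $P$ is $\Z^d$-invariant. Let
$(\psi_i)$ be a compact basis.

\medskip
\noindent\emph{Labelling the basis.} Choose a module basis $f_1,\dots,f_r$ of
$PA^N$. Join $\psi_i$ to the translate $z^xf_\alpha$ if the support of
$\psi_i$ lies within distance $R$ of $x$. This bipartite graph is locally
finite. For large $R$, every vector on either side is a linear combination of
its neighbours. For $z^xf_\alpha$, this follows from its orthonormal
expansion. For $\psi_i$, it follows because the coordinate maps $PA^N\to A$
have finite propagation.

Both families are linearly independent over $\C$, so Hall's marriage condition
holds on both sides. Hall's theorem and the Schr\"oder--Bernstein argument
give a perfect matching. Sending the basis vector labelled $(x,\alpha)$ to its
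partner $\psi_i$, we obtain a unitary $\Psi\colon\cH_r\to P\cH_N$ with finite
propagation.

By Proposition~\ref{prop:quotient}, there are a frame $w$ in some $A^{p,q}$,
with lower block $b$, and an isometry $\Phi\colon PA^N\oplus A^n\to w^\perp$
of forms. The operator
\[
U=\begin{pmatrix}\Phi\circ(\Psi\oplus1)&w\end{pmatrix}
\]
is a bounded $J$-unitary on $\cH_{p+q}$ with $U_-=b$. Both $U$ and
$U^{-1}=JU^*J$ have finite propagation, but they need not be periodic.

\medskip
\noindent\emph{Returning to Laurent polynomials.} For $0\leq j\leq d$, let
$\cR_j$ be the norm closure of the bounded finite-propagation operators
supported within bounded distance of $\{x_1=\dots=x_j=0\}$. These are ideals
in the uniform Roe algebra $\cR_0$, and $\cR_d=\Cpt$. Let $\kappa_j$ be the
operation \eqref{eq:kappa} for the half-space $x_j\geq0$, with a new variable
$\zeta_j$. A commutator of the projection onto this half-space with an element
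of $\cR_{j-1}$ lies in $\cR_j$. So $\kappa_j$ is a continuous map from the
invertibles in $1+C(\T^{j-1})\otimes\cR_{j-1}$ to those in
$1+C(\T^j)\otimes\cR_j$. Put $\hat\kappa=\kappa_d\circ\dots\circ\kappa_1$.

The map $\hat\kappa$ preserves $J$-unitarity and direct sums, and the path
\eqref{eq:polar} lies in $\cR_0$. As in the proof of Lemma~\ref{lem:kappa}, it
follows that
\[
[\hat\kappa(U)_-]=[\hat\kappa(b)]\in\K_1(C(\T^d)\otimes\Cpt)=\K^1(\T^d).
\]
Since $U^{\pm1}$ have finite propagation, $\hat\kappa(U)-1$ is a finite matrix
of Laurent polynomials in $\zeta_1,\dots,\zeta_d$. So the left side belongs to
$\cN_d$.

The operator $b$ is $\Z^d$-invariant. We may therefore compute the right side
by applying Lemma~\ref{lem:kappa} successively with
$B=C(\T^{j-1})\otimes\Cpt(\ell^2(\Z^{j-1}))\otimes C^*(\Z^{d-j})$. The result
is $t\,e_1\cdots e_d$, where $t$ is the top coefficient of $[b]$. By
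Theorem~\ref{thm:stable}, $2^{(d-3)/2}$ divides $t$. This says that
$\omega(P)=0$.
\end{proof}

\begin{theorem}\label{thm:Wannier}
For a strictly local projection $P$ on $\Z^d$, the following are equivalent:
\begin{enumerate}
\item $P$ has a compact Wannier basis;
\item $P$ has a compact basis;
\item $\omega(P)=0$.
\end{enumerate}
Every element of $\Omega_d$ equals $\omega(P)$ for some $P$. In particular,
all strictly local projections on $\Z^d$ have compact bases if and only if
$d\leq4$ or $d$ is even.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by
Proposition~\ref{prop:coarse}. If (3) holds, then the form of $P$ is stably
standard after regrouping, by Proposition~\ref{prop:colimit}. So (1) follows
from Lemma~\ref{lem:cancel}. All values occur by Theorem~\ref{thm:stable} and
Lemma~\ref{lem:embed}.
\end{proof}

\subsection{Example: the Wilson--Dirac frame}
Let $d=2k+1\geq5$. Choose anticommuting self-adjoint unitaries
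$\gamma_1,\dots,\gamma_d$ of size $2^k$, and put $c_j=1-\cos\theta_j$. The
Wilson--Dirac symbol
\[
b=\sum_jc_j-1+i\sum_j\gamma_j\sin\theta_j
\]
satisfies an identity familiar from lattice gauge theory \cite{HJL99},
\[
b^*b=1+2\sum_{j<l}c_jc_l=1+\sum_{j<l}\tfrac12\,|(1-z_j)(1-z_l)|^2.
\]
So $b$ is the lower block of a frame $w$, whose upper block consists of the
scalar matrices $2^{-1/2}(1-z_j)(1-z_l)$ for $j<l$.

The vector $(\sum_jc_j-1,\sin\theta_1,\dots,\sin\theta_d)$ points along the
negative first axis only at $\theta=0$, which is a regular point of the
normalized map $\T^d\to S^d$. This map therefore has degree $\pm1$. The
function $x_0+i\sum_jx_j\gamma_j$ generates $\K^1(S^d)$ \cite{ABS64}, so
$[b]=\pm e_1\cdots e_d$.

Applying Lemma~\ref{lem:embed} to $w^\perp$, we obtain a strictly local
projection whose strong obstruction generates $\Omega_d$. For $d=5$ it is a
projection $P$ onto $40$ bands. It has no compact basis, even after trivial
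bands are added, whereas $P\oplus P$ has a compact Wannier basis.

\section{Symmetry breaking for quantum walks}\label{sec:walks}
In this section we deduce the classification of walks from
Theorem~\ref{thm:Wannier}. The invariant is a higher-dimensional version of
Kitaev's flow \cite[Appendix~C]{Kit06}, see also \cite{GNVW12}. In one
dimension the flow is computed from the rank of a projection, and here we use
the strong obstruction of that projection.

\subsection{Flow across a hyperplane}
Fix $N\geq1$, and let $\cU_d$ be the group of periodic unitaries on $\cH_N$
with finite propagation. A \emph{coin} is an element of $\cU_d$ which is block
diagonal for the cubes $mx+[0,m)^d$, for some $m$. A \emph{shift} is an
element of $\cU_d$ which permutes the standard basis. Let $\cE_d$ be the
subgroup generated by coins and shifts. Equivalently, $U\in\cE_d$ if after
some regrouping it is a product of constant unitary matrices and diagonal
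matrices of monomials.

Let $\chi_t$ now denote the projection onto $x_d\geq t$. For $U\in\cU_d$ and
large $n$,
\[
Q_n(U)=\chi_{-n}-U\chi_0U^*
\]
is a projection supported on a slab. We regard it as a strictly local
projection on $\Z^{d-1}$, and define
\[
\omega(U)=\omega(Q_n(U))\in\Omega_{d-1}.
\]
Increasing $n$ adds a projection with a compact Wannier basis. So does moving
the cut from $\chi_s$ to $\chi_t$ with $s<t$, which adds
$U(\chi_s-\chi_t)U^*$. Hence $\omega(U)$ depends neither on $n$ nor on the
position of the cut. For $n\gg n'\gg0$, there is an orthogonal decomposition
\begin{equation}\label{eq:cocycle}
Q_n(UU')=\big(\chi_{-n}-U\chi_{-n'}U^*\big)+UQ_{n'}(U')U^*.
\end{equation}
It shows that $\omega(UU')=\omega(U)+\omega(U')$.

\subsection{Classification}
\begin{theorem}\label{thm:walks}
For all $d,N\geq1$, the homomorphism $\omega\colon\cU_d\to\Omega_{d-1}$ is
surjective with kernel $\cE_d$. Thus
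\[
\cU_d/\cE_d\simeq
\begin{cases}
\Z/2^{(d-4)/2}, & d\geq6\text{ even},\\
0, & \text{otherwise}.
\end{cases}
\]
\end{theorem}
\begin{proof}
If $U$ is a coin or a shift, then $Q_n(U)$ is diagonal in the standard basis.
So $\omega$ vanishes on $\cE_d$.

Let $P$ be a strictly local projection on $\Z^{d-1}$. Padding it with zeros,
we may assume that it has $LN$ orbitals per site for some $L$. Let it act on
each slab $jL\leq x_d<(j+1)L$, and put $U=z_d^LP+1-P$. Then
$Q_n(U)=(\chi_{-n}-\chi_0)\oplus P$, so $\omega(U)=\omega(P)$. Surjectivity
follows from Theorem~\ref{thm:Wannier}.

We determine the kernel by induction on $d$, for all $N$ at once.

\medskip
\noindent\emph{Stacked walks.} Call $U$ \emph{stacked} if it acts as one and
the same $(d-1)$-dimensional walk $Y$ on each slab of a partition into slabs
of equal thickness. We claim that $U\in\cE_d$. If $d=1$, then $U$ is a
translate of a coin. If $d\geq2$, break the symmetry by merging
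$\ell=|\Omega_{d-2}|$ consecutive slabs. This replaces $Y$ by
$Y^{\oplus\ell}$, whose invariant is $\ell\,\omega(Y)=0$. By induction,
$Y^{\oplus\ell}$ is a product of coins and shifts. A stack of shifts is a
shift, and a stack of coins is a translate of a coin. Translations are shifts,
so the claim follows.

\medskip
\noindent\emph{Reduction to stacked walks.} Let $\omega(U)=0$, and let $n$
bound the propagation of $U$. Choose $L\geq2n$ such that $U$ commutes with
$L\Z^d$. The projections
\[
Q=\chi_{-n}-U\chi_0U^*,\qquad Q'=U\chi_0U^*-\chi_{L-n}
\]
add up to the identity of the slab $-n\leq x_d<L-n$. Hence
$\omega(Q')=-\omega(Q)=0$. By Theorem~\ref{thm:Wannier} (or by linear algebra
if $d=1$), both have compact bases invariant under a common subgroup
$m\Z^{d-1}\subseteq L\Z^{d-1}$. The union of these bases is a basis of the
slab. By comparing ranks, it has as many orbits as the standard basis. So there
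is a $(d-1)$-dimensional walk on the slab which takes it to the standard
basis. Let $W$ be the corresponding stacked walk.

By construction, $WU\chi_{jL}U^*W^*$ is diagonal for every $j$. Thus $WU$ maps
the slab $jL\leq x_d<(j+1)L$ onto the span of a set $D_j$ of standard basis
vectors. The sets $D_j=z_d^{jL}D_0$ partition the standard basis. Comparing
ranks again, $D_0$ has as many $m\Z^{d-1}$-orbits as the basis of the slab
$0\leq x_d<L$. So there is a shift $T$, commuting with $z_d^L$, which takes
each $D_j$ back to the basis of the $j$-th slab. Then $TWU$ is stacked. As $W$
and $TWU$ lie in $\cE_d$, so does $U$.
\end{proof}

\begin{remark}
A walk with $\omega(U)\neq0$ cannot be factorized without periodicity either.
Suppose $U\in\cU_d$ is a finite product of unitaries, each of which is either
a permutation of the standard basis with bounded displacement, or block
diagonal with blocks of bounded diameter. For each factor and each cut, the
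associated projection has a compact basis. By \eqref{eq:cocycle}, so does
$Q_n(U)$. Proposition~\ref{prop:coarse} then gives $\omega(U)=0$.
\end{remark}

\section{Conclusion and outlook}
Strictly local projections carry invariants that their Bloch bundles do not
detect. On a fixed lattice, the stable invariants form the finite $2$-group
\eqref{eq:stable}. Under symmetry breaking only its top summand survives. This
summand is the complete obstruction to a compactly supported orthonormal
basis. One dimension higher, it is the complete obstruction to writing a walk
in terms of coins and shifts.

Two questions are not settled here. First, we give no bound on the size of the
enlarged unit cell. In particular, we do not decide whether a stably standard
form is already standard on the original lattice. This is equivalent to the
unitary matrix extension problem of multivariate wavelet theory, which asks
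whether every unit vector in $A^N$ is a column of a unitary matrix over $A$.
Second, we have not imposed time-reversal symmetry. That would require real
and quaternionic versions of Sections~\ref{sec:forms} and~\ref{sec:stable}.

\appendix
\section{The Witt ring of a Laurent ring}\label{app:Witt}
Let $R$ be a commutative ring with involution in which $2$ is invertible. Its
symmetric and quadratic L-groups agree, and they form a $\Z/4$-graded ring.
The group $L_0$ is the Witt group of hermitian forms, with product given by
the tensor product. We write $L^h$ and $L^p$ for the versions defined using
free and projective modules. The Shaneson--Novikov--Ranicki splitting theorem
\cite{Ran73,MR90} states that, for the involution $z^*=z^{-1}$, the map
\begin{equation}\label{eq:splitting}
L_n^h(R)\oplus L_{n-1}^p(R)\longrightarrow L_n^h(R[z,z^{-1}]),\qquad
(x,y)\longmapsto x+\sigma\cdot y,
\end{equation}
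is an isomorphism. Here $\sigma$ is the symmetric signature of the circle,
which has degree $1$.

\begin{lemma}\label{lem:Witt}
The group $\W(A_d)$ is free abelian, with a basis indexed by the subsets
$I=\{i_1<\dots<i_{2k}\}$ of $\{1,\dots,d\}$ of even size. The basis element
for $I$ is a product of $k$ Witt classes, the $j$-th of which comes from the
Laurent ring in $z_{i_{2j-1}}$ and $z_{i_{2j}}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cited}(1), $L^h=L^p$ for all the rings $A_d$. For $\C$ with
complex conjugation, the odd L-groups vanish. The groups $L_0$ and $L_2$ are
infinite cyclic, generated by $1$ and by the skew-hermitian form
$\tau=\langle i\rangle$, with $\tau^2=\pm1$.

Let $\sigma_j$ be the class $\sigma$ for the variable $z_j$. By induction
using \eqref{eq:splitting}, $L_*(A_d)$ is a free $L_*(\C)$-module on the
products $\sigma_I=\prod_{i\in I}\sigma_i$. Hence $L_0(A_d)$ has the basis
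\[
\tau^k\sigma_I=\pm\prod_{j=1}^k\big(\tau\,\sigma_{i_{2j-1}}\sigma_{i_{2j}}\big),
\qquad |I|=2k.
\]
Each factor has degree $0$ modulo $4$, and so is a Witt class in two
variables.
\end{proof}

\end{document}
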